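\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\em #1. }}{\hfill $\square$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}^3}
\newcommand{\FP}{\mathrm{FP}_\infty(\mathbb{Q})}
\newcommand{\bone}{b_1^{(2)}}

\title[Subgroup separability in products]{Subgroup separability in products of 3-manifold groups, limit groups and special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Bridson--Wilton theorems on separability and virtual retractions from residually free groups to iterated direct and free products of a much wider class of groups. In particular, the finitely presented subgroups of a direct product of compact 3-manifold groups are all separable if and only if each factor is LERF. The finitely presented subgroups of a right-angled Artin group are all separable if and only if its graph has no induced path on four vertices.
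\end{abstract}

\maketitle

\section{Introduction}

Subgroup separability is easily destroyed by direct products: it fails in the product of two non-abelian free groups. Bridson and Wilton \cite{BW} discovered that it can be recovered by imposing finiteness conditions on the subgroup. Say that a group has
\begin{itemize}
\item \emph{property} (R) if each subgroup of type $\FP$ is a virtual retract;
\item \emph{property} (S) if each finitely presented subgroup is separable.
\end{itemize}
Both properties pass to subgroups. It is proved in \cite{BW} that direct products of limit groups, and hence finitely generated residually free groups, have (R) and (S). The proof combines Wilton's theorem on a single limit group \cite{Wilt} with the structure theory of Bridson, Howie, Miller and Short \cite{BHMS}.

Lopez de Gamiz Zearra \cite{Lop} extended this structure theory, and property (S), to products of limit groups over Droms right-angled Artin groups. With Casals-Ruiz \cite{CL} she described the finitely presented subgroups of products of 2-dimensional coherent right-angled Artin groups. In all of this work the factors split over abelian subgroups. A closed hyperbolic 3-manifold group has no such splitting, even virtually.

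We shall replace these splittings with an analytic argument. Call a finitely generated group $L$ \emph{admissible} if it has a polycyclic normal subgroup $R$ such that $L/R$ is finite, or has positive first $\ell^2$-Betti number $\bone$, or is virtually a lattice in $\mathrm{PSL}_2(\mathbb C)$. A group is \emph{locally admissible} if all of its finitely generated subgroups are admissible. We say that $G$ is \emph{built from} certain groups, the \emph{blocks}, if it is obtained from them by forming finitely many direct and free products.

\begin{letterthm}\label{A}
Let $G$ be built from locally admissible groups with property {\rm (R)}. Then every subgroup of $G$ of type $\FP$ is a virtual retract.
\end{letterthm}

\begin{letterthm}\label{B}
Let $G$ be built from locally admissible groups with property {\rm (S)}. Then every finitely presented subgroup of $G$ is separable.
\end{letterthm}

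Recall that a subgroup is \emph{separable} if it is closed in the profinite topology, and is a \emph{virtual retract} if it is a retract of a subgroup of finite index. A group is \emph{LERF} (respectively, has \emph{property LR}) if all of its finitely generated subgroups are separable (respectively, virtual retracts). Right-angled Artin groups are always finitely generated in this paper.

\begin{prop}\label{examples}
The following groups are locally admissible and have {\rm (S)}:
\begin{enumerate}
\item limit groups, and limit groups over Droms right-angled Artin groups;
\item LERF fundamental groups of 3-manifolds;
\item virtually polycyclic groups;
\item groups with a subgroup of finite index that has LR and embeds in a right-angled Artin group.
\end{enumerate}
\end{prop}

Class (4) includes all locally quasiconvex, virtually compact special hyperbolic groups \cite{HW}. By (1), our theorems contain those of \cite{BW} and the separability theorem of \cite{Lop}; as in those papers, the case of a single limit group is an input. For two standard families we obtain complete answers.

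\begin{cor}\label{3mfd}
Let $M_1,\dots,M_n$ be compact 3-manifolds. The group $\pi_1M_1\times\dots\times\pi_1M_n$ has {\rm (S)} if and only if every $\pi_1M_i$ is LERF. In particular, it has {\rm (S)} if the $M_i$ are hyperbolic.
\end{cor}

\begin{cor}\label{raag}
For the right-angled Artin group on a finite graph $X$, properties {\rm (R)} and {\rm (S)} are each equivalent to the condition that $X$ has no induced path on four vertices.
\end{cor}

By comparison, such a group is LERF exactly when $X$ has neither an induced path on four vertices nor an induced square \cite{MR}.

A subgroup of a direct product is \emph{subdirect} if it maps onto each factor. Theorem \ref{B} rests on the following counterpart to the nilpotent quotients found in \cite{BHMS}. It requires no residual properties.

\begin{letterthm}\label{C}
Let $H\subset L_1\times\dots\times L_n$ be a finitely presented subdirect product of admissible groups. If no $H\cap L_i$ is virtually polycyclic, then every $L_i/(H\cap L_i)$ is virtually polycyclic.
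\end{letterthm}

For non-abelian limit groups, such an $H$ maps onto a subgroup of finite index in each $L_i\times L_j$ \cite{BHMS}. That is false here.

\begin{exa}
Let $L=\Sigma\rtimes\Z$ be the group of a closed fibred hyperbolic 3-manifold. Then $(\Sigma\times\Sigma)\rtimes\Z\subset L\times L$ is a finitely presented subdirect product of infinite index that meets both factors in surface groups.
\end{exa}

We show instead that the projection of $H$ to a pair of factors is a fibre product over a virtually nilpotent group. The relevant feature of $\Hy$ is that the squared gradient of a smooth function on the closed ball decays at least as fast as the Green function.

We have not been able to remove the hypothesis of local admissibility. In particular, we leave open whether a direct product of arbitrary LERF groups has (S). On the other hand, (S) cannot be strengthened to LERF in the conclusion of Theorem \ref{B}, nor (R) to a statement about all finitely presented subgroups in Theorem \ref{A}, even for products of free groups \cite{BW}.

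\section{Reduction to subdirect products}\label{s:red}

We use the following facts freely. Being a virtual retract is transitive, and virtual retracts of residually finite groups are separable. Property (S) implies residual finiteness. So does (R), as one sees by retracting onto cyclic subgroups. Finite presentability and type $\FP$ pass to retracts, are commensurability invariants, and are unaffected by factoring out a virtually polycyclic normal subgroup \cite{Bi}. For $\ell^2$-Betti numbers we refer to \cite{Lu}; in particular, a group with $\bone>0$ has no infinite amenable normal subgroup.

Admissibility is a commensurability invariant. It clearly passes to subgroups of finite index. Conversely, suppose that $L_0\lhd L$ has finite index and is admissible, with polycyclic normal subgroup $R_0$. The product $R$ of the $L$-conjugates of $R_0$ is polycyclic and normal in $L$, and $R/R_0$ is finite. So $R$ shows that $L$ is admissible.

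The first lemma is the usual covering argument for free products, cf.\ \cite{Bu,GMS}.

\begin{lem}\label{free}
If $A$ and $B$ both have {\rm (R)}, or both have {\rm (S)}, then so does $A*B$.
\end{lem}
\begin{pf}
Realise $A*B$ by joining the base points of complexes $X_A$ and $X_B$ with an edge. Let $H$ be a subgroup with the relevant finiteness property, and let $g\notin H$. In the covering space corresponding to $H$, choose a connected union $Y$ of finitely many edges and vertex spaces that carries $H$ and contains the based lift of $g$. Then $H=H_1*\dots*H_k*F$, where $F$ is free and the $H_j$ are the groups of the vertex spaces of $Y$. Each $H_j$ is a retract of $H$. It is therefore separable in $A$ or $B$, and a virtual retract in case (R).

Replace each vertex space by a finite intermediate cover of $X_A$ or $X_B$, with group $V_j\supset H_j$. Choose these so that the endpoints of the edges of $Y$ and of the lift of $g$ remain distinct, and so that $V_j$ retracts onto $H_j$ in case (R). At each lift of a base point that has no edge, attach an edge leading to a new copy of $X_B$ or $X_A$. The result is a finite cover whose group has the form $V_1*\dots*V_k*F*C$. This group contains $H$ and not $g$, and in case (R) it retracts onto $H$.
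\end{pf}

We prove Theorems \ref{A} and \ref{B} by induction on the number of blocks. Write $G=G_1\times\dots\times G_n$, where each $G_i$ is a block or a free product of two groups built from blocks. Lemma \ref{free} and induction deal with $n=1$, so assume $n\geq2$. Let $H\subset G$ be the subgroup under consideration, let $\pi_i$ be the projections, and put
\[
L_i=\pi_i(H),\qquad N_i=H\cap G_i\lhd L_i .
\]

Suppose that $G_i=A*B$ and that $L_i$ is conjugate into $A$, say. Then $H$ is conjugate into a retract of the residually finite group $G$ that has fewer blocks, and we are done by induction. If $L_i$ is conjugate into neither free factor, then it is cyclic or a non-trivial free product. In the latter case it is infinite dihedral or has $\bone>0$. We may therefore make the following assumption.

\medskip
\noindent $(*)$ \emph{Each $L_i$ is admissible, and each product of fewer than $n$ of the $G_i$ has the property being proved.}
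\medskip

We write $G'=G_2\times\dots\times G_n$, and $H'\cong H/N_1$ for the projection of $H$ to $G'$.

\section{Virtual retractions}

The case $k=1$ of the following theorem is due to Peterson and Thom \cite{PT}.

\begin{thm}[S\'anchez-Peralta {\cite[Theorem 1.2]{SP}}]\label{SP}
Let $\Gamma$ be a countable group and let $N\subset S\subset\Gamma$ be subgroups, with $N$ normal in $\Gamma$ and $S$ of infinite index. Let $k\geq1$. If $b_j^{(2)}(N)=0$ for $j<k$ and $b_k^{(2)}(S)<\infty$, then $b_k^{(2)}(\Gamma)=0$.
\end{thm}

In this section we assume $(*)$ for property (R), and $H$ is of type $\FP$. A virtually polycyclic subgroup of $G_i$ has LR, and so is virtually abelian \cite[Proposition 9.1]{Min}. The two lemmas below prove Theorem \ref{A}. Their averaging arguments are in the spirit of \cite{Min}.

\begin{lem}
If some $N_i$ is virtually polycyclic, then $H$ is a virtual retract of $G$.
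\end{lem}
\begin{pf}
Say $i=1$. The group $H'$ is of type $\FP$, so $G_1\times H'$ is a virtual retract of $G$. It suffices to show that $H$ is a virtual retract of $G_1\times H'$.

Let $A$ be a characteristic free abelian subgroup of finite index in $N_1$, and let $r:V_0\to A$ be a retraction from a subgroup of finite index in $G_1$. As $A$ is separable, there is a normal subgroup $V\subset V_0$ of finite index in $G_1$ with $V\cap N_1\subset A$. For $v\in V\cap L_1$ and $a\in A$ we have $vav^{-1}=r(vav^{-1})=a$. Hence, writing $A$ additively, the formula
\[
r'(x)=\sum_{g\in L_1/(V\cap L_1)} g\,r(g^{-1}xg)\,g^{-1}
\]
defines an $L_1$-equivariant homomorphism $V\to A$. On $V\cap A$ it is multiplication by a positive integer. So $M=\ker r'$ is normalised by $H$, it meets $N_1$ trivially, and $MN_1$ has finite index in $G_1$. It follows that $M\rtimes H$ has finite index in $G_1\times H'$.
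\end{pf}

\begin{lem}
If no $N_i$ is virtually polycyclic, then $H$ is a virtual retract of $G$.
\end{lem}
\begin{pf}
Let $R_i\lhd L_i$ be as in the definition of admissibility. The image $\bar N_i$ of $N_i$ in $\bar L_i=L_i/R_i$ is infinite.

We claim that $\bar L_i$ is not virtually a lattice. If it were, then by virtual fibring \cite{Ag,Wi} a subgroup of finite index in $L_i$ would map onto $\Z$ with kernel an extension of a polycyclic group by a free or surface group of finite rank. This kernel is of type $\FP$. The kernel of a virtual retraction onto it would give an infinite cyclic normal subgroup of a lattice, which is impossible. Thus $\bone(\bar L_i)>0$.

Put $L=\prod L_i$, $R=\prod R_i$ and $\bar L=L/R$. The image $\bar H$ of $H$ in $\bar L$ is of type $\FP$, so $b_n^{(2)}(\bar H)<\infty$. By the K\"unneth formula, $b_n^{(2)}(\bar L)>0$ and $b_j^{(2)}(\prod\bar N_i)=0$ for $j<n$. Theorem \ref{SP} shows that $\bar H$ has finite index in $\bar L$. Consequently each $L_i$ is of type $\FP$, and $L$ is a virtual retract of $G$.

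Let $A=\prod A_i$, where $A_i$ is a characteristic free abelian subgroup of finite index in $R_i$. Then $AH$ has finite index in $L$. Since $A$ is an abelian normal virtual retract of $L$, it is centralised by a subgroup of finite index. Maschke's theorem now provides an $H$-invariant subgroup $B\subset A$ such that $B\cap H=1$ and $B(A\cap H)$ has finite index in $A$. So $B\rtimes H$ has finite index in $L$.
\end{pf}

\section{Projections to pairs of factors}

Call a finitely generated group \emph{basic} if it has $\bone>0$ or is a torsion-free lattice in $\mathrm{PSL}_2(\mathbb C)$. Subgroups of finite index in basic groups are basic. The aim of this section is the following theorem.

\begin{thm}\label{pairs}
Let $H\subset L_1\times\dots\times L_n$ be a finitely presented subdirect product of basic groups, with each $N_i=H\cap L_i$ infinite. If $P$ is the projection of $H$ to $L_i\times L_j$, where $i\ne j$, then $L_i/(P\cap L_i)$ is virtually nilpotent.
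\end{thm}

For a scalar or vector valued function $u$ on a group $L$, write $\partial_gu(x)=u(xg)-u(x)$. Given an epimorphism $\theta:L\to Q$, put
\[
\mu_u(q)=\sum_{\theta(x)=q}|u(x)|^2,
\]
and call $u$ \emph{small} if $\mu_u\in\ell^2(Q)$. The small functions form a vector space that contains $\ell^2(L)$ and is invariant under left and right translation. Let $N\subset\ker\theta$. A function $f:L\to\R$ is a \emph{witness} for $(\theta,N)$ if
\begin{enumerate}
\item[(W1)] $\partial_gf$ is small for every $g\in L$;
\item[(W2)] for some finitely generated non-amenable subgroup $\Lambda\subset N$, the restriction $f|_\Lambda$ is not the sum of a constant and an $\ell^2$ function.
\end{enumerate}

The next proposition is the main step. When $n=2$ and both factors have $\bone>0$, its conclusion also follows from Theorem \ref{SP}, and the idea of bounding a von Neumann dimension from below by the number of cosets comes from \cite{PT,SP}.

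\begin{prop}\label{key}
Let $H\subset L_1\times\dots\times L_n$ be a finitely presented subdirect product. Write its projection to $L_1\times L_2$ as a fibre product
\[
P=\{(x_1,x_2)\mid\theta_1(x_1)=\theta_2(x_2)\}
\]
of epimorphisms $\theta_i:L_i\to Q$. If $(\theta_1,N_1)$ and $(\theta_2,N_2)$ have witnesses, then $Q$ is finite.
\end{prop}
\begin{pf}
Fix a presentation $H=\langle S\mid r_1,\dots,r_m\rangle$ with $S$ finite. We evaluate words in $P$, and regard functions on $L_i$ as functions on $P$. If $u_i$ is a small function on $L_i$, then
\begin{equation}\label{CS}
\sum_{x\in P}|u_1(x_1)|^2|u_2(x_2)|^2=\sum_{q\in Q}\mu_{u_1}(q)\mu_{u_2}(q)\leq\|\mu_{u_1}\|_2\|\mu_{u_2}\|_2 .
\end{equation}
Operators will be called \emph{equivariant} if they commute with left translation.

\medskip
\emph{Step 1: areas of loops.} Let $f_1,f_2$ be any functions satisfying (W1), and put $\Phi=(f_1,f_2):P\to\R^2$. For a word $w$ with successive prefixes $1=w_0,w_1,\dots,w_l=w$, let $J_w(x)$ be the signed area of the closed polygon with vertices $\Phi(xw_0),\dots,\Phi(xw_l)$. Explicitly,
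\[
J_w=\frac12\sum_{j=1}^l\bigl(\partial_{w_{j-1}}f_1\,\partial_{w_j}f_2-\partial_{w_j}f_1\,\partial_{w_{j-1}}f_2\bigr),
\]
so $J_w\in\ell^2(P)$ by \eqref{CS}.

Signed area is unchanged by free reduction and is additive on concatenations of loops. Thus, if $w$ is freely equal to $\prod_ku_kr_{j_k}^{\pm1}u_k^{-1}$, then $J_w(x)=\sum_k\pm J_{r_{j_k}}(xu_k)$. So for each word $w$ that is trivial in $H$ there is a bounded equivariant operator $D_w:\ell^2(P)^m\to\ell^2(P)$, \emph{independent of $f_1$ and $f_2$}, such that
\begin{equation}\label{Dw}
J_w=D_w(J_{r_1},\dots,J_{r_m}).
\end{equation}

Let $\alpha$ and $\beta$ be words representing $a\in N_1$ and $b\in N_2$. The word $[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$ is trivial in $H$. The points $\Phi(x)$, $\Phi(xa)$, $\Phi(xab)$, $\Phi(xb)$ form a rectangle of signed area $\partial_af_1(x)\,\partial_bf_2(x)$. Comparing each side with the corresponding path, we obtain
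\begin{equation}\label{comm}
J_{[\alpha,\beta]}=\partial_af_1\,\partial_bf_2+\partial_aJ_\beta-\partial_bJ_\alpha .
\end{equation}

\emph{Step 2: removing the error terms.} For a group $\Lambda$ with a finite generating set $(a_i)_{i\le p}$, let $du=(\partial_{a_i}u)_i$. Let $\Pi_\Lambda$ be the orthogonal projection of $\ell^2(\Lambda)^p$ onto the orthogonal complement of $d\ell^2(\Lambda)$. This projection is equivariant, so it can be applied coset by coset to functions on a larger group that are square-summable on each coset $x\Lambda$. If $\Lambda$ is non-amenable, then $d\ell^2(\Lambda)$ is closed.

Now let $f_1,f_2$ be witnesses, with subgroups $\Lambda_1=\langle a_1,\dots,a_p\rangle$ and $\Lambda_2=\langle b_1,\dots,b_{p'}\rangle$ as in (W2). Put $h_i=\Pi_{\Lambda_i}df_i$, a vector valued function on $L_i$. Each coset of $\Lambda_i$ lies in a fibre of $\theta_i$, so $h_i$ is defined and small. By (W2) it is non-zero. After translating $f_i$ on the left we may assume that $h_i(1)\neq0$.

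Fix $g\in L_2$. The group $g\Lambda_2g^{-1}\subset N_2$ has generators $gb_jg^{-1}$, and $\partial_{gb_jg^{-1}}f_2(y)=\partial_{b_j}f_2'(yg)$, where $f_2'=f_2+\partial_{g^{-1}}f_2$. The function $f_2'-f_2$ is square-summable on each coset of $\Lambda_2$, so $\Pi_{\Lambda_2}df'_2=h_2$. Therefore
\begin{equation}\label{conj}
\Pi_{g\Lambda_2g^{-1}}\bigl((\partial_{gb_jg^{-1}}f_2)_j\bigr)(y)=h_2(yg).
\end{equation}
Choose words $\alpha_i$ for $a_i$ and $\beta_j$ for $gb_jg^{-1}$. Define $T_g:\ell^2(P)^m\to\ell^2(P)^{pp'}$ by first applying $(D_{[\alpha_i,\beta_j]})_{i,j}$, and then applying $\Pi_{\Lambda_1}\otimes\Pi_{g\Lambda_2g^{-1}}$ on each coset of $\Lambda_1\times g\Lambda_2g^{-1}\subset P$. This operator is bounded and equivariant.

For $k\in L_2$, let $v_k\in\ell^2(P)^m$ be the vector $(J_{r_1},\dots,J_{r_m})$ associated to the functions $f_1$ and $y\mapsto f_2(k^{-1}y)$. The projection just used kills the last two terms of \eqref{comm}. So \eqref{Dw}, \eqref{comm} and \eqref{conj} give
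\begin{equation}\label{Tv}
(T_gv_k)(x_1,x_2)=h_1(x_1)\otimes h_2(k^{-1}x_2g).
\end{equation}

\emph{Step 3: counting dimensions.} By \eqref{Tv},
\[
\|T_gv_k\|^2=\sum_{q\in Q}\mu_{h_1}(q)\,\mu_{h_2}\bigl(\theta_2(k)^{-1}q\,\theta_2(g)\bigr).
\]
This is at most $C=\|\mu_{h_1}\|_2\|\mu_{h_2}\|_2$. It tends to $0$ when one of $\theta_2(k)$, $\theta_2(g)$ is fixed and the other leaves every finite set.

Suppose that $Q$ is infinite. Then we can choose $g_1,g_2,\ldots\in L_2$ inductively so that $\|T_{g_s}v_{g_t}\|^2\leq2^{-\max(s,t)}$ whenever $s\neq t$. Given $K$, let $W\subset\ell^2(P)^{pp'K}$ be the closure of the image of $T=(T_{g_1},\dots,T_{g_K})$. Its von Neumann dimension over $P$ is at most $m$.

On the other hand, $W$ contains the vectors $z_t=Tv_{g_t}$, and $\|z_t\|^2\leq C+1$. The $t$th block of $z_t$ takes the value $h_1(1)\otimes h_2(1)$ at the identity. Let $\delta_{t,i,j}$ be the standard basis vectors supported at the identity. Then
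\begin{align*}
m\ \geq\ \dim_PW&=\sum_{t,i,j}\|\mathrm{pr}_W\delta_{t,i,j}\|^2\\
&\geq\sum_{t,i,j}\frac{|\langle\delta_{t,i,j},z_t\rangle|^2}{\|z_t\|^2}\ \geq\ K\,\frac{|h_1(1)|^2|h_2(1)|^2}{C+1}.
\end{align*}
This is absurd for large $K$.
\end{pf}

It remains to find witnesses. In the next two lemmas $\theta:L\to Q$ is an epimorphism and $N\subset\ker\theta$ is an infinite normal subgroup of $L$.

\begin{lem}\label{w1}
If $L$ is finitely generated and $\bone(L)>0$, then $(\theta,N)$ has a witness.
\end{lem}
\begin{pf}
Since $H^1(L;\ell^2L)\neq0$ \cite{BV}, there is a function $f:L\to\R$, with $\partial_gf\in\ell^2(L)$ for all $g$, that is not the sum of a constant and an $\ell^2$ function. All left translates of $f$ satisfy (W1). Suppose that none satisfies (W2).

The group $N$ is non-amenable, so it has a finitely generated non-amenable subgroup $\Lambda_0$. Let $c(x)$ be the constant from which $f$ differs by an $\ell^2$ function on $x\Lambda_0$. Considering the subgroups $\langle\Lambda_0,y\rangle$ for $y\in N$, we see that $c$ is constant on cosets of $N$. Non-amenability gives an inequality $\|u\|\leq C\|du\|$ on $\ell^2(\Lambda_0)$. Summing its square over cosets shows that $f-c\in\ell^2(L)$. So each $\partial_gc$ is square-summable and constant on the infinite cosets of $N$, and hence is zero. Thus $c$ is constant, contrary to the choice of $f$.
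\end{pf}

We need the Sobolev inequality of Varopoulos. If $Q$ is finitely generated and not virtually nilpotent, then its balls of radius $r$ have at least $cr^6$ elements, by Gromov's theorem in the form \cite{DW}. Hence \cite[Chapter VI]{VSC}, for a finite generating set $S$ and all finitely supported $u$,
\begin{equation}\label{sob}
\|u\|_3^2\leq C\sum_{s\in S}\|\partial_su\|_2^2 .
\end{equation}
The following proof refines the classical link between transience of a covering space and the growth of its deck group \cite{LS,VSC}.

\begin{lem}\label{w2}
If $L$ is a torsion-free lattice in $\mathrm{PSL}_2(\mathbb C)$ and $Q$ is not virtually nilpotent, then $(\theta,N)$ has a witness.
\end{lem}
\begin{pf}
Use the ball model of $\Hy$, with centre $o$. The group $N$ is non-elementary, so it contains a Schottky group $\Lambda$. Let $F$ be a Euclidean coordinate function that is not constant on the limit set of $\Lambda$, and put $f(x)=F(xo)$. Then $f|_\Lambda$ has no limit at infinity, which gives (W2).

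A hyperbolic ball of fixed radius about $y$ has Euclidean diameter $O(e^{-d(o,y)})$. So $|\partial_gf(x)|\leq C_ge^{-d(o,xo)}$, and (W1) will follow if
\[
\varphi(q)=\sum_{\theta(x)=q}e^{-2d(o,xo)}
\]
defines an element of $\ell^2(Q)$.

Let $X=\Hy/\ker\theta$, on which $Q$ acts properly. Take a ball $B$ about $o$ whose $L$-translates are disjoint, and a smooth function $b\geq0$ supported in $B$ with integral $1$. We also regard $b$ as a function on $X$. For a compactly supported Lipschitz function $\psi$ on $X$, put $\bar\psi(q)=\int_X\psi\cdot(qb)$. Choose a ball $B'\subset\Hy$ containing $B$ and its translates by a finite generating set of $L$. Apply the Poincar\'e inequality on the translates of $B'$, which have bounded overlap. With \eqref{sob}, this gives
\begin{equation}\label{sobX}
\|\bar\psi\|_3^2\leq C_1\int_X|\nabla\psi|^2 .
\end{equation}

Exhaust $X$ by precompact smooth domains $\Omega$ containing the support of $b$. Let $u_\Omega$ solve $-\Delta u_\Omega=b$ in $\Omega$ with zero boundary values, and extend it by zero. By the maximum principle, the $u_\Omega$ increase to a limit whose lift to $\Hy$ is at least the Green potential of $\sum_{\gamma\in\ker\theta}\gamma b$. The Green function of $\Hy$ at distance $r$ is
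\[
\frac{1}{2\pi(e^{2r}-1)}\geq\frac{e^{-2r}}{2\pi}.
\]
So there is a constant $c>0$ such that $\lim u_\Omega\geq c\,\varphi(q)$ on the support of $qb$, for every $q$.

Let $\lambda>0$, and let $E\subset Q$ be a finite set on which $c\varphi\geq\lambda$. The function $\psi_\Omega=\min(u_\Omega,\lambda)$ satisfies
\[
\int_X|\nabla\psi_\Omega|^2=\int_X\nabla\psi_\Omega\cdot\nabla u_\Omega=\int_X\psi_\Omega b\leq\lambda .
\]
By monotone convergence, $\bar\psi_\Omega(q)\to\lambda$ for $q\in E$. So \eqref{sobX} gives $\lambda^2|E|^{2/3}\leq C_1\lambda$. Thus $|\{\varphi\geq t\}|\leq C_2t^{-3/2}$ for all $t>0$. In particular $\varphi$ is bounded, and
\[
\sum_q\varphi(q)^2=\int_0^{\sup\varphi}2t\,|\{\varphi\geq t\}|\,dt<\infty .
\]
\end{pf}

\begin{pf}[Proof of Theorem \ref{pairs}]
The subdirect product $P$ is a fibre product over $Q=L_i/(P\cap L_i)$. If $Q$ were not virtually nilpotent, then Lemmas \ref{w1} and \ref{w2} would supply witnesses for both factors, and Proposition \ref{key} would make $Q$ finite.
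\end{pf}

\section{Polycyclic quotients}

Theorem \ref{pairs} will imply that $L_i/N_i$ is virtually soluble. That is not enough for separability, and we must also control homomorphisms to $\Z$. We use two facts about a torsion-free lattice in $\mathrm{PSL}_2(\mathbb C)$, for which see \cite{AFW}. It is LERF, by work of Agol and Wise. Each of its finitely generated subgroups is geometrically finite or a virtual fibre, by the tameness and covering theorems.

\begin{lem}\label{KS}
Let $L$ be basic, let $\chi:L\to\Z$ be an epimorphism, and let $S\subset\ker\chi$ be finitely generated. Suppose that either
\begin{enumerate}
\item $S$ contains an infinite normal subgroup of $L$; or
\item $L=\langle S,t\rangle$ for some $t$ with $tSt^{-1}\subset S$.
\end{enumerate}
Then $\ker\chi$ is finitely generated.
\end{lem}
\begin{pf}
If $\bone(L)>0$, neither case occurs. Case (1) contradicts Theorem \ref{SP}. In case (2), the subgroup $\chi^{-1}(k\Z)$ is generated by $S$ and $t^k$, so $k\,\bone(L)$ is bounded independently of $k$.

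Let $L$ be a lattice. In case (1), $S$ has full limit set and infinite index, so it is a virtual fibre. It therefore has finite index in $\ker\chi$. In case (2), the separable subgroups $S$ and $tSt^{-1}$ have the same image in each finite quotient. So they are equal, and $S=\ker\chi$.
\end{pf}

\begin{lem}\label{char}
Let $H$ be as in Theorem \ref{pairs} and let $\chi:H\to\Z$ be an epimorphism. Then at most one of the groups $\pi_i(\ker\chi)$ is infinitely generated.
\end{lem}
\begin{pf}
Suppose that $\pi_i(\ker\chi)$ and $\pi_j(\ker\chi)$ are infinitely generated, with $i\ne j$. They have infinite index, so $\chi$ factors through both $L_i$ and $L_j$. By Bieri and Strebel \cite[Theorem A]{BS1}, $H$ is an HNN extension with a finitely generated base group $B\subset\ker\chi$. If this extension is ascending, then Lemma \ref{KS}(2), applied to $\pi_i(B)$, gives a contradiction.

Otherwise, $H$ acts minimally on the Bass--Serre tree, with no invariant end or line. A normal subgroup then either acts trivially or contains a hyperbolic element. If the commuting normal subgroups $N_i$ and $N_j$ both contained hyperbolic elements, all of these would have the same axis, which would be $H$-invariant. So one of them, say $N_i$, lies in $B$. Now Lemma \ref{KS}(1), applied to $\pi_i(B)$, gives a contradiction.
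\end{pf}

The next lemma belongs to the theory of just-non-polycyclic groups, cf.\ \cite{RW}. We include a proof of the case that we need.

\begin{lem}\label{sol}
Let $Q$ be a finitely generated group with a nilpotent normal subgroup $B$ such that $Q/B$ is virtually nilpotent. If $Q$ is not virtually polycyclic, then some subgroup of finite index maps onto $\Z$ with infinitely generated kernel.
\end{lem}
\begin{pf}
We may pass to quotients and to subgroups of finite index. The nilpotent group $B$ is infinitely generated, and hence so is its abelianisation. We may thus assume that $B$ is abelian and $Q/B$ is nilpotent. Then $B$ is a Noetherian $\Z[Q/B]$-module \cite[\S15.3]{Rob}. So we may also assume that every proper quotient module of $B$ is a finitely generated abelian group, while $B$ is not. It follows that each non-zero module endomorphism of $B$ is injective, since otherwise its image and cokernel would both be finitely generated groups.

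Let $\Gamma$ be the image of $Q$ in $\mathrm{Aut}(B)$. We claim that $\Gamma$ is virtually abelian. If not, then $[\Gamma,\Gamma]$ contains an element $z$ of infinite order that is central in $\Gamma$. The subring $D\subset\mathrm{End}(B)$ generated by $z^{\pm1}$ is a domain over which $B$ is torsion-free. Let $D_0=\Z$ if $D$ has characteristic $0$, and otherwise let $D_0=D\cong\mathbb F_p[z^{\pm1}]$. In both cases $D_0$ is a principal ideal domain with infinitely many primes and finite residue fields.

By a theorem of P.~Hall \cite[\S15.3]{Rob}, $B$ has a free $D_0$-submodule $B_0$ such that $B/B_0$ is a torsion module involving only finitely many primes. For any other prime $\varpi$, the module $B_0/\varpi B_0\cong B/\varpi B$ is a proper quotient of $B$, and so is finite. Hence $B$ has finite rank over $D_0$, and therefore over $D$. Over the fraction field of $D$, the element $z$ acts as a scalar, and it has determinant $1$. So $z$ has finite order. This proves the claim.

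Passing to finite index, assume that $\Gamma$ is abelian. The finitely generated $\Z\Gamma$-module $B$ is not a finitely generated group. So the complement of its Bieri--Strebel invariant is non-empty \cite[Theorem 2.4]{BS2} and contains a rational point \cite{BG}. In particular, there is an epimorphism $\chi:\Gamma\to\Z$ such that $B$ is not finitely generated as a module over $\ker\chi$. Let $K$ be the preimage of $\ker\chi$ in $Q$. As $K/B$ is finitely presented, $K$ cannot be finitely generated.
\end{pf}

\begin{prop}\label{poly}
Let $n\geq2$ and let $H\subset L_1\times\dots\times L_n$ be a finitely generated subdirect product. Suppose that
\begin{enumerate}
\item for $i\neq j$, the quotient $L_i/(P_{ij}\cap L_i)$ is virtually nilpotent, where $P_{ij}$ is the projection of $H$ to $L_i\times L_j$;
\item for each epimorphism $\chi$ from a subgroup of finite index in $H$ to $\Z$, at most one $\pi_i(\ker\chi)$ is infinitely generated.
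\end{enumerate}
Then each $L_i/(H\cap L_i)$ is virtually polycyclic.
\end{prop}
\begin{pf}
The hypotheses pass to subgroups of finite index in $H$, regarded as subdirect products of their projections. They also pass to the projection of $H$ to any two or more factors. We induct on $n$, the case $n=2$ being (1). Let $n>2$ and consider $Q=L_1/(H\cap L_1)$.

First we use the commutator argument of \cite{BM,BHMS}. Put $M=\bigcap_{j\geq2}(P_{1j}\cap L_1)$, so that $L_1/M$ is virtually nilpotent. Given $m_2,\dots,m_n\in M$, choose $h_j\in H$ with first coordinate $m_j$ and $j$th coordinate $1$. The iterated commutator $[h_2,\dots,h_n]$ lies in $H\cap L_1$ and equals $[m_2,\dots,m_n]$. So the image of $M$ in $Q$ is nilpotent.

Suppose that $Q$ is not virtually polycyclic. By Lemma \ref{sol}, after replacing $H$ with a subgroup of finite index, there is an epimorphism $Q\to\Z$ with infinitely generated kernel. Let $K\subset H$ be the preimage of this kernel. Then $\pi_1(K)$ is infinitely generated, so $K_j=\pi_j(K)$ is finitely generated for each $j\geq2$, by (2).

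Let $H'$ and $K'$ be the projections of $H$ and $K$ to $L_2\times\dots\times L_n$. The map $H\to Q$ factors through $H'$, so $K'$ is infinitely generated and $H'/K'\cong\Z$. By induction, $L_j/(H'\cap L_j)$ is virtually polycyclic. Since $(H'\cap L_j)/(K'\cap L_j)$ is cyclic, $K_j/(K'\cap L_j)$ is also virtually polycyclic. In particular, $K'\cap L_j$ is finitely normally generated in $K_j$, and $K'/\prod_j(K'\cap L_j)$ is finitely generated.

Choose a finite subset of $K'$ that generates this last quotient, contains normal generators for each $K'\cap L_j$, and projects to a generating set of each $K_j$. The subgroup that it generates contains each $K'\cap L_j$, and so is all of $K'$. This is a contradiction.
\end{pf}

\begin{pf}[Proof of Theorem \ref{C}]
The case $n=1$ is trivial. Let $n\geq2$. After passing to a subgroup of finite index in $H$, there are polycyclic normal subgroups $R_i\lhd L_i$ such that each $\bar L_i=L_i/R_i$ is basic. The image $\bar H$ of $H$ in $\prod\bar L_i$ is finitely presented, and each $\bar H\cap\bar L_i$ is infinite. The same holds for subgroups of finite index in $\bar H$. So Theorem \ref{pairs} and Lemma \ref{char} verify the hypotheses of Proposition \ref{poly}, and each $\bar L_i/(\bar H\cap\bar L_i)$ is virtually polycyclic.

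Let $E_i=\{h\in H\mid\pi_j(h)\in R_j\text{ for all }j\neq i\}$. This is a normal subgroup of $H$ whose image in $\bar H$ is $\bar H\cap\bar L_i$. Moreover, $E_i/(H\cap L_i)$ embeds in $\prod_{j\neq i}R_j$. So each quotient in the normal series
\[
H\cap L_i\subset\pi_i(E_i)\subset\pi_i(E_i)R_i\subset L_i
\]
is virtually polycyclic.
\end{pf}

\section{Separability}

We return to the notation of Section \ref{s:red}. Assume $(*)$ for property (S), and let $H$ be finitely presented. The following two lemmas prove Theorem \ref{B}. The first extends the treatment of graphs of homomorphisms in \cite{BW}.

\begin{lem}
If some $N_i$ is virtually polycyclic, then $H$ is separable in $G$.
\end{lem}
\begin{pf}
Say $i=1$. Then $N_1$ is separable in $G_1$. The group $H'$ is finitely presented, so all of its subgroups of finite index are separable in $G'$. Let $(g,g')$ lie in the closure of $H$. Then $g'\in H'$, so after multiplying by an element of $H$ we may assume that $g'=1$.

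Let $V\lhd G_1$ have finite index. Put $H_V=H\cap(V\times G')$, with projection $H_V'\subset G'$. The subgroup $V\times H_V'$ is closed in $G$, and $H$ lies in finitely many of its cosets $h(V\times H'_V)$ with $h\in H$. Hence $(g,1)$ lies in one of these cosets. Multiplying $h$ on the right by an element of $H_V$, we can arrange that its second coordinate is trivial. Then $h\in N_1$ and $g\in N_1V$. As $V$ was arbitrary, $g\in N_1$.
\end{pf}

\begin{lem}
If no $N_i$ is virtually polycyclic, then $H$ is separable in $G$.
\end{lem}
\begin{pf}
Put $L=\prod L_i$ and $N=\prod N_i\subset H$. By Theorem \ref{C}, $L/N$ is virtually polycyclic, and hence LERF by Mal'cev's theorem. So $H$ is an intersection of subgroups of finite index in $L$. It remains to show that these are separable in $G$.

Each $N_j$ is finitely normally generated in $L_j$, and hence in $H$. The kernel of $\pi_i|_H$ contains $\prod_{j\neq i}N_j$ with virtually polycyclic quotient, so it too is finitely normally generated in $H$. Therefore $L_i$ is finitely presented, and its subgroups of finite index are separable in $G_i$. Every subgroup of finite index in $L$ contains a product of such subgroups with finite index, and so is separable in $G$.
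\end{pf}

\section{Locally admissible groups}

\begin{pf}[Proof of Proposition \ref{examples}]
Property (S) holds in (1) by \cite{Wilt,Lop}, in (2) by assumption, and in (3) by Mal'cev's theorem. It holds in (4) because it passes to overgroups of finite index. Local admissibility is clear in (3). We treat the other cases in turn.

\medskip
(1) Droms groups are obtained from the trivial group by taking free products and direct products with $\Z$; they include the free groups of finite rank. A finitely generated subgroup of a limit group over a Droms group $D$ is a limit, in the space of marked groups, of subgroups $\Gamma_k\subset D$. We show by induction on the construction of $D$ that every such limit $L$ is admissible.

If $D=\Z\times D'$, pass to a subsequence along which both projections of $\Gamma_k$ converge. Then $L$ maps onto a limit of subgroups of $D'$ with finitely generated abelian kernel, and induction applies.

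If $D=D_1*D_2$, we may assume that the $\Gamma_k$ are all conjugate into one factor, or all cyclic, or all free products of two infinite groups. In the first case induction applies, and in the second $L$ is abelian. In the third, $\bone(\Gamma_k)\geq1$, so $\bone(L)\geq1$ by Pichot's upper semicontinuity theorem \cite{Pi}.

\medskip
(2) We use standard 3-manifold theory \cite{AFW}. By Scott's core theorem, a finitely generated subgroup $L$ is, up to finite index, the fundamental group of a compact orientable 3-manifold $M$ with no spherical boundary components. Finite groups, cyclic groups and non-trivial free products are admissible, so we may assume that $M$ is irreducible and aspherical. If $M$ has negative Euler characteristic, then it is homotopy equivalent to a finite 2-complex and $\bone(L)>0$.

Otherwise $\partial M$ is empty or a union of tori. Since $L$ is LERF, $M$ is geometric by Sun's theorem \cite[Theorem 1.3]{Sun}. So $L$ is virtually polycyclic, or an extension of $\Z$ by a non-elementary Fuchsian group (which has $\bone>0$), or a lattice in $\mathrm{PSL}_2(\mathbb C)$.

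\medskip
(4) It suffices to consider a finitely generated group $L$ that has LR and embeds in a right-angled Artin group. The ranks of its free abelian subgroups are bounded, and we induct on their maximum. We may assume that $L$ is infinite and $\bone(L)=0$.

The group $L$ is virtually RFRS \cite{Ag1}. By Kielak's theorem \cite{Ki}, some subgroup of finite index maps onto $\Z$ with finitely generated kernel $K$. Inside this subgroup, choose a retraction $V\to K$ with $V$ of finite index. Its kernel is infinite cyclic, and $K$ is normal in $V$, so $V\cong K\times\Z$. By induction $K$ is admissible. Hence so are $V$ and $L$.
\end{pf}

\begin{pf}[Proof of Corollary \ref{3mfd}]
Sufficiency follows from Theorem \ref{B} and Proposition \ref{examples}. For necessity, finitely generated subgroups of 3-manifold groups are finitely presented, so (S) implies LERF for each factor. Hyperbolic 3-manifold groups are LERF by \cite{Ag,Wi}; see \cite{AFW}.
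\end{pf}

\begin{pf}[Proof of Corollary \ref{raag}]
A finite graph with no induced path on four vertices is obtained from single vertices by joins and disjoint unions \cite{Se}. Its right-angled Artin group is then built from copies of $\Z$, and Theorems \ref{A} and \ref{B} apply.

Conversely, the right-angled Artin group of the path on four vertices is a torsion-free 3-manifold group, and it has a finitely generated subgroup that is not separable \cite{NW}. By Scott's core theorem this subgroup is finitely presented and of type $\FP$. It is not a virtual retract, since it is not separable. So no group containing this one has (R) or (S).
\end{pf}

\section{The membership problem}

As in \cite{BW}, separability has an algorithmic consequence.

\begin{cor}
There is an algorithm with the following property. Its input is a finite presentation of a group $G$, a finite set of words generating a subgroup $H$, and a word $g$. If $G$ embeds in a group as in Theorem \ref{B} and $H$ is finitely presentable, then the algorithm halts and decides whether $g\in H$.
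\end{cor}
\begin{pf}
Search simultaneously for a derivation expressing $g$ in the generators of $H$, and for a homomorphism from $G$ to a finite group under which the image of $g$ is not in the image of $H$. By Theorem \ref{B}, exactly one search succeeds.
\end{pf}

In particular, membership of finitely presentable subgroups is uniformly decidable in direct products of hyperbolic 3-manifold groups. No presentation of the subgroup is needed.

\end{document}
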